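\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{O_\prec}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

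\begin{document}
\title{Quantum Diffusion of a Hole in the Infinite-$U$ Hubbard Model\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a single hole in the Hubbard model with infinite repulsion on $\Z^d$. The spins are initially either in the N\'eel state or at infinite temperature, with any number $2\le N\le\infty$ of spin states. We prove that, as $d\to\infty$, the motion of the hole is diffusive on all time scales $1\ll t\le d^{\,b}$, where $b$ is arbitrary. The limiting distribution is an explicit superposition of heat kernels indexed by the energy. The Hamiltonian is deterministic and translation invariant, and all results hold in infinite volume.
\end{abstract}

\section{Introduction}

A quantum particle in a perfect crystal moves ballistically. It is expected to diffuse if its environment keeps a record of the path it has taken, since different paths then cease to interfere. One of the oldest models of this mechanism is a vacancy in a Mott insulator. Every site of a lattice but one is occupied by a particle with spin, and the only possible move is for a particle to hop into the empty site. This is the Hubbard model with infinite repulsion and one hole. Its ground state is ferromagnetic \cite{Nag}, and in a ferromagnet the hole is free. In an antiferromagnetic or disordered background, however, the hole leaves behind a string of displaced spins.

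Brinkman and Rice \cite{BR} computed the density of states and the mobility of the hole by keeping only paths that retrace themselves. This approximation neglects two effects. In a disordered background, a loop through aligned spins leaves no record. In any background, the hole can erase a record without retracing it, for instance by circling a plaquette several times \cite{Tru}. Metzner, Schmit and Vollhardt \cite{MSV} summed the loops that survive in infinite dimensions and obtained self-consistent equations for the N\'eel and random backgrounds; see also \cite{LS}. In these theories the limit $d\to\infty$ is taken term by term, so that they describe times that stay bounded as $d$ grows.

Whether the hole diffuses at long times was posed as an open question by Carlstr\"om, Prokof'ev and Svistunov \cite{CPS}, whose simulations on the square lattice did not reach the asymptotic regime. They stressed that the spins have no dynamics of their own, so that the record never fades and can be changed only by the hole itself. Kan\'asz-Nagy et al.\ \cite{KN} predicted diffusion for infinitely many spin states by comparison with the Bethe lattice. On the mathematical side, Feldheim and Sodin \cite{FS} studied the operator of the infinite fifteen puzzle, which is the case $N=\infty$, and proved Lifshitz tails. We know of no proof of diffusion for the hole on $\Z^d$ on any diverging time scale.

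Quantum diffusion has been proved in two other settings. In the first, the particle is coupled to reservoirs whose own dynamics makes correlations decay \cite{DFP,DF,DK}. In the second, the Hamiltonian is random. This includes the Anderson model at weak coupling \cite{ESY} and random band matrices \cite{EK,YY}; a proof for the Anderson model at fixed weak disorder has recently been proposed in \cite{Gao}. The closest of these works to ours is that of Erd\H os and Knowles \cite{EK}. They resum backtracking paths with Chebyshev polynomials and show that the pairing of each nonbacktracking path with itself produces a superposition of heat kernels, for times up to the cube root of the number of neighbours of a site.

The main result of this paper is that the hole diffuses in high dimensions, on time scales given by an arbitrary power of $d$. It covers the N\'eel state and the infinite-temperature state with any number of spin states, including the physical case of spin $1/2$. On these time scales the corrections to the theory of \cite{BR,MSV} are not small in total: a path of length $t$ runs along three sides of a plaquette about $t/d$ times. We control these corrections to all orders and show that they only change the diffusion constant by a vanishing amount. The limit $t\to\infty$ at fixed $d$, and in particular the case of the square lattice, remains open (see Section~\ref{sec:longer}).

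\section{The setup}

We write $|x|=\sum_i|x_i|$ and $\norm{x}_2$ for the $\ell^1$ and Euclidean norms on $\Z^d$, and $\Lambda_r(x)=\{y:|y-x|\le r\}$. A \emph{lattice symmetry} is a permutation of the coordinates combined with changes of their signs.

A configuration is a pair $(x,\sigma)$, where $x\in\Z^d$ is the position of the hole and $\sigma$ assigns a spin state to each site other than $x$. If $|x-y|=1$, let $\sigma^{xy}$ be obtained from $\sigma$ by moving the spin at $y$ to $x$. The Hamiltonian is
\begin{equation}\label{H}
H\,|x,\sigma\rangle=\frac1{\sqrt{2d}}\sum_{y:|y-x|=1}|y,\sigma^{xy}\rangle .
\end{equation}
It is a bounded self-adjoint operator on the $\ell^2$ space of the configurations that can be reached from a given one. This is the usual form of the one-hole Hubbard Hamiltonian at $U=\infty$; since $\Z^d$ is bipartite, the sign of the hopping and the statistics of the particles play no role \cite{Nag,CPS}. The normalization gives each configuration energy variance one.

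The hole starts at the origin. We consider the following \emph{backgrounds}, to each of which we attach a parameter $\lambda$.
\begin{itemize}
\item \emph{Infinite temperature.} The initial spins are independent and uniform in $\{1,\dots,N\}$, where $N\ge2$, and $\lambda=1/N$. We include the case $N=\infty$, in which all spins are distinct and $\lambda=0$.
\item \emph{N\'eel.} The initial spin at $y$ is $(-1)^{|y|}$, and $\lambda=0$.
\end{itemize}
The position $\x_t$ of the hole at time $t$ is the random variable with law
\[
\mathbb P(\x_t=x)=\E_\sigma\sum_{\sigma'}\bigl|\langle x,\sigma'|\ee^{-\ii tH}|0,\sigma\rangle\bigr|^2 ,
\]
where $\E_\sigma$ is the average over the initial spins. Throughout, $\kappa=\sqrt{1-\lambda^2}$.

\section{Scaling and results}

In a ferromagnetic background one has $\E\norm{\x_t}_2^2=t^2$. Diffusion means that $\norm{\x_t}^2_2$ is instead of order $t$. We shall study the characteristic function of $\x_t$ at wave vectors $\xi\in\R^d$ for which
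\[
\Delta(\xi):=\frac1d\sum_{i=1}^d(1-\cos\xi_i)
\]
is of order $1/t$.

We first describe the limit. Let $J$ be the Jacobi matrix on $\ell^2(\{0,1,2,\dots\})$ with zero diagonal and $J_{n-1,n}=\sqrt n$, and let $J_1$ be its restriction to $n\ge1$. The spectral measure $\nu_0$ of $J$ in the basis vector $e_0$ is the standard Gaussian. Let $\nu_1$ be the spectral measure of $J_1$ in $e_1$. For $\im z>0$ define $\omega_\lambda(z)$, in the upper half-plane, and $m_\lambda(z)$ by
\begin{equation}\label{sce}
\omega_\lambda=z+\kappa^2\int\frac{\nu_1(\dd s)}{\lambda s-\omega_\lambda},
\qquad
m_\lambda=\int\frac{\nu_0(\dd s)}{\lambda s-\omega_\lambda}.
\end{equation}
Set $\mathcal E_\lambda=\R$ for $\lambda>0$ and $\mathcal E_0=(-2,2)$. By Lemma~\ref{lem:sce}, $\omega_\lambda$ is well defined and extends analytically across $\mathcal E_\lambda$, where its imaginary part is positive. For $E\in\mathcal E_\lambda$ put
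\begin{equation}\label{D}
\varrho_\lambda(E)=\frac1\pi\im m_\lambda(E),
\qquad
D_\lambda(E)=2\im\omega_\lambda(E)\,
\frac{\int|\lambda s-\omega_\lambda(E)|^{-4}\,\nu_0(\dd s)}{\int|\lambda s-\omega_\lambda(E)|^{-2}\,\nu_0(\dd s)} .
\end{equation}
Then $\varrho_\lambda$ is a probability density on $\mathcal E_\lambda$, and $0<D_\lambda<\infty$.

\begin{theorem}[Quantum diffusion]\label{thm}
Fix $b>0$. For each $d$ choose a background, a time $t\le d^{\,b}$ and a vector $\xi\in\R^d$. Suppose that, as $d\to\infty$,
\[
\lambda\to\lambda_*,\qquad t\to\infty,\qquad t\,\Delta(\xi)\to q\in[0,\infty).
\]
Then
\[
\lim_{d\to\infty}\E\,\ee^{\ii\xi\cdot\x_t}=\int_{\mathcal E_{\lambda_*}}\varrho_{\lambda_*}(E)\,\ee^{-qD_{\lambda_*}(E)}\,\dd E .
\]
\end{theorem}

Thus the hole has a random energy $E$ with density $\varrho_{\lambda_*}$, and given $E$ it diffuses with constant $D_{\lambda_*}(E)$. In position space this reads as follows.

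\begin{corollary}\label{cor}
Let the backgrounds and times be as in Theorem~\ref{thm}, and write $\varrho=\varrho_{\lambda_*}$, $D=D_{\lambda_*}$.
\begin{enumerate}
\item[(i)] The ratio $\norm{\x_t}_2^2/t$ converges in distribution to $D(E)$, where $E$ has density $\varrho$.
\item[(ii)] If also $t/d\to\infty$, then for fixed $k$ the first $k$ coordinates of $\sqrt{d/t}\;\x_t$ converge in distribution to the law on $\R^k$ with density
\[
y\mapsto\int\varrho(E)\,\bigl(2\pi D(E)\bigr)^{-k/2}\,\ee^{-\norm{y}_2^2/(2D(E))}\,\dd E .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
For the N\'eel background and for $N\to\infty$ we have $\varrho_0(E)=\frac1{2\pi}\sqrt{4-E^2}$ and $D_0(E)=\sqrt{4-E^2}$. This is the answer given by retraceable paths \cite{BR,KN}, and up to normalization it is the superposition found for band matrices in \cite{EK}. For finite $N$, equation \eqref{sce} incorporates loops through aligned spins, as in \cite{MSV}. Our contribution is not the form of these equations, but the proof that they govern the dynamics on all polynomial time scales.
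\end{remark}

\section{Main ideas of the proof}

We regard the initial background as a vacuum and the sites disturbed by the hole as excitations. Then
\[
H=\lambda h+\kappa(A+A^*)+B,
\]
where $h$ moves the hole without leaving a record, $A$ creates an excitation at the site that the hole leaves, and $B$ moves an existing excitation.

Suppose for a moment that $\lambda=0$, that $B=0$, and that $A$ is an isometry. Then the $n$-th Chebyshev polynomial of the second kind in $H/2$ maps the initial state $\Psi$ to $A^n\Psi$, the sum of the nonbacktracking paths of length $n$. Equivalently, $(H-z)^{-1}\Psi$ is a geometric series in a multiple of $A$. Pairing each path with itself gives a random walk. This is the mechanism of \cite{EK}, and it is our leading order.

In reality $A^*A-1$ is only as small as a power of $1/d$, and the errors add up along the path. We therefore look for a corrected raising operator $T$ such that $(H-z)^{-1}\Psi\approx\sum_nT^n\chi_0$. It has to solve the Riccati equation
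\begin{equation}\label{ric}
\mathcal R(T):=(\lambda h+B-z)T+\kappa A+\kappa A^*T^2=0 .
\end{equation}
This is an operator version of the recursion for Green functions on a tree \cite{Kl}, closely related to the operator-valued Dyson equation \cite{HRS}. We solve it to any fixed order in $1/d$ by operators that act near the hole (Section~\ref{sec:out}).

The linearized equation has no small denominators because the hole loses its memory. Suppose that it creates many excitations, that a local operator acts, and that the same number of excitations is then removed. In high dimensions the new steps use coordinates that do not occur nearby, so the hole has to return to its starting point, and the whole operation is nearly a scalar (Section~\ref{sec:mix}).

These estimates fail when many excitations surround the hole. A Lyapunov function shows that such configurations carry a negligible weight. Finally, loss of memory also solves the equation for the two-point function, and conservation of probability fixes the position of its pole (Section~\ref{sec:two}).

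\section{The vacuum representation}\label{sec:vac}

It suffices to treat $N<\infty$ and the N\'eel background. Indeed, for fixed $d$ and $t$ the propagator is a norm limit of polynomials in $H$, uniformly in $N$. A polynomial involves finitely many spins, and these are distinct with probability tending to one as $N\to\infty$. So the case $N=\infty$ follows by choosing $N=N(d)$ large enough.

We describe both backgrounds by the following data. The hole carries a finite-dimensional space $\fq$. Every other site carries a space $\fk=\C\Omega\oplus\fe$, where $\Omega$ is a unit vector. When the hole hops from $x$ to $y$, a self-adjoint unitary $U$ acts on $\fq\otimes\fk_y$, and the factor $\fk_y$ is then renamed $\fk_x$.

For the N\'eel background, $\fq=\C$ and $\fk=\C^2$. The vector $\Omega$ means that the spin agrees with the N\'eel pattern, and $U$ exchanges agreement and disagreement.

At infinite temperature we purify the initial state. Attach to every site an immobile auxiliary copy of $\C^N$. Let $\fk=\C^N\otimes\C^N$ consist of the spin and the auxiliary variable, let $\Omega=N^{-1/2}\sum_s|s,s\rangle$, and let $\fq$ be the auxiliary space at the site of the hole. Tracing out the auxiliary variables in a product of $\Omega$'s gives independent uniform spins. A hop acts by $U(|i\rangle\otimes|s,j\rangle)=|j\rangle\otimes|s,i\rangle$.

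In both cases
\[
U(f\otimes\Omega)=\lambda f\otimes\Omega+\kappa\,\iota f\qquad(f\in\fq),
\]
where $\iota:\fq\to\fq\otimes\fe$ is an isometry. Moreover, a group $\mathcal G$ acts unitarily on $\fq$ and $\fk$, fixes $\Omega$, commutes with $U$, and is irreducible on $\fq$. It is trivial for the N\'eel background. At infinite temperature it is $\mathrm U(N)$, acting by $G$ on auxiliary variables and by $\bar G$ on spins. No estimate below depends on the dimensions of $\fq$ and $\fk$.

The Hilbert space is a sum of \emph{blocks},
\[
\cH=\bigoplus_{x,S}\cH_{x,S},\qquad\cH_{x,S}=\fq\otimes\fe^{\otimes S},
\]
where $S\subset\Z^d\setminus\{x\}$ is the finite set of \emph{excitations}. We call $|S|$ the \emph{level} of the block. The initial state is a unit vector $\Psi\in\cH_{0,\emptyset}$, and $\hat x$ denotes the position operator of the hole.

Let $a$ be the adjacency operator of $\Z^d$ divided by $\sqrt{2d}$, and let $a_0$ be its restriction to $\Z^d\setminus\{0\}$. For a finitely supported $u:\Z^d\to\C$ with $u(0)=0$ define $M_u$ as follows. It maps $\cH_{x,S}$ to the blocks $\cH_{y,S\cup\{x\}}$ with $y\notin S\cup\{x\}$, and its component there is $u(y-x)\,\iota$, the new factor $\fe$ being placed at $x$. We sort the hops according to whether they start at an excitation and whether they leave one behind. This gives
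\begin{equation}\label{split}
H=\lambda h+\kappa(A+A^*)+B,\qquad A=M_{a\delta_0}.
\end{equation}
For fixed $S$, the operator $h$ acts on the position of the hole as the restriction of $a$ to $\Z^d\setminus S$. The self-adjoint operator $B$ exchanges the hole with an adjacent excitation, and each of its components has norm at most $(2d)^{-1/2}$. The norms of $h,A,B$ are at most $\sqrt{2d}$.

\section{Local operators}

\subsection{Definitions}

From now on $d$ is large. We set
\[
K=d^{1/8},\qquad\eps=K^2/\sqrt d=d^{-1/4},\qquad L=d^{\,b'},
\]
where $b'$ is a constant to be chosen in Proposition~\ref{prop:res}. A quantity is \emph{polylogarithmic} if it is at most $(\log d)^C$, and \emph{negligible} if it is $O(d^{-k})$ for every $k$. We write $\alpha\prec\beta$ if $|\alpha|\le(\log d)^C\beta$. Constants do not depend on $d$, $N$, $\xi$ or the spectral parameters. They may depend on $b$, $b'$, the order of the expansion, and the interval $I$ fixed in Section~\ref{sec:out}.

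For finite $\Lambda\subset\Z^d$, the sum of the blocks with $x\in\Lambda$ is a tensor product. One factor, $\cH_\Lambda$, describes the hole and the sites in $\Lambda$, and the other describes the remaining sites. An operator $X$ is \emph{$r$-local} if
\begin{enumerate}
\item[(a)] it commutes with translations and with $\mathcal G$;
\item[(b)] its restriction to states with the hole at $x$ is of the form $X_x\otimes1$, where $X_x$ acts in $\cH_{\Lambda_r(x)}$;
\item[(c)] it changes the level by a fixed integer of modulus at most $r$, called its \emph{degree}.
\end{enumerate}
Ranges add under products and at most double under adjoints. The operators $h,A,B$ are $1$-local.

Let $P_R$ be the projection onto the blocks with
\[
|S\cap\Lambda_R(x)|\le K-R,\qquad|S|\le L-R .
\]
These projections decrease with $R$, and every $r$-local $X$ satisfies
\begin{equation}\label{nest}
XP_{R+r}=P_RXP_{R+r}.
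\end{equation}
For operators we write $X=\Op(\alpha)$ if there is a polylogarithmic $R$ such that $X$ is $R$-local and $\norm{XP_R}\prec\alpha$. By \eqref{nest}, if $X=\Op(\alpha)$ and $Y=\Op(\beta)$, then $XY=\Op(\alpha\beta)$ and $X^*=\Op(\alpha)$.

We often use the following consequence of the Cauchy--Schwarz inequality. Suppose that $X$ is a sum of \emph{transitions}, each of which is a scalar amplitude times a contraction from one block to another. If each block is the target of at most $n$ transitions, and the squared moduli of the amplitudes leaving each block sum to at most $\alpha^2$, then
\begin{equation}\label{mult}
\norm X\le\sqrt n\,\alpha .
\end{equation}

\subsection{Creating an excitation}

Call $u:\Z^d\to\C$ \emph{admissible} if $u(0)=0$, $\norm u\le C$, the function $|u|$ is invariant under lattice symmetries, and $u$ is supported in $\Lambda_r(0)$ with $r$ polylogarithmic. A point of $\Lambda_r(0)$ has at most $r$ nonzero coordinates. By symmetry, therefore,
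\begin{equation}\label{coord}
\sum_{y:\,y_i\ne0}|u(y)|^2\le\frac rd\,\norm u^2\qquad\text{for each }i .
\end{equation}
In particular $|u(y)|\prec d^{-1/2}$. The high dimension enters mainly through \eqref{coord}.

\begin{lemma}\label{lem:basic}
For admissible $u$ and $v$,
\[
B=\Op(\eps),\qquad M_v^*M_u=\scalar vu+\Op(\eps),\qquad hM_u=M_{a_0u}+\Op(\eps).
\]
\end{lemma}

\begin{proof}
Restrict the operators to the range of $P_R$, with $R$ a large multiple of the radii of the supports. Then $B$ has at most $K$ nonzero components in each row and column, so its norm is at most $K/\sqrt{2d}$.

The operator $M_v^*M_u$ maps the block $(x,S)$ to the blocks $(x',(S\cup\{x\})\setminus\{x'\})$, where $x'\in S\cup\{x\}$ is near $x$. The component is a contraction times
\[
\sum_{y\notin S\cup\{x\}}\overline{v(y-x')}\,u(y-x).
\]
For $x'=x$ the contraction is $\iota^*\iota=1$, and the sum is $\scalar vu$ up to an error $\prec K/d$. For $x'\ne x$ choose $i$ with $x_i\neq x'_i$. Every $y$ satisfies $y_i\ne x_i$ or $y_i\ne x_i'$, so the sum is $\prec d^{-1/2}$ by \eqref{coord} and Cauchy--Schwarz. There are at most $K$ such components in each row and column. This proves the second claim.

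Finally, $M_{a_0u}-hM_u$ creates an excitation at $x$ and gives the hole the wave function $\sum_{s\in S}u(s-x)\,a\delta_s$, restricted to the complement of $S\cup\{x\}$. The norm of this function is $\prec K/\sqrt d$. Each target block has at most $K$ sources, so \eqref{mult} gives the bound $K^{3/2}/\sqrt d\le\eps$.
\end{proof}

\subsection{Inverting the hopping}

Since $\norm a=\sqrt{2d}$, the resolvent of $a$ is not close in norm to an operator of polylogarithmic range. It is, however, well approximated on localized vectors. In this subsection $\omega$ ranges over a compact subset of the upper half-plane.

\begin{lemma}\label{lem:poly}
For each $n\ge1$ there is a polynomial $p_n$ of degree less than $n$, with coefficients analytic in $\omega$, with the following property. If $a'$ is the restriction of $a$ to a subset of $\Z^d$ and $f$ is supported in a ball of radius $n$, then
\[
\norm{(\lambda a'-\omega)p_n(a')f-f}\le C\ee^{-c\sqrt n}\norm f .
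\]
The same holds for $f$ with values in a Hilbert space.
\end{lemma}

\begin{proof}
In a ball of radius $r$, each point has at most $r$ neighbours closer to the centre and at most $2d$ neighbours farther away. Apply the Schur test to the inward and outward parts of $a$ separately. It shows that the restriction of $a$ to any subset of the ball has norm at most $2\sqrt r$. Hence $\norm{(a')^lf}\le(4\sqrt n)^l\norm f$ for $l\le n+1$. Put $\tau_0=\sqrt n/20$ and
\[
p_n(s)=\ii\int_0^{\tau_0}\ee^{\ii\tau\omega}\sum_{l<n}\frac{(-\ii\tau\lambda s)^l}{l!}\,\dd\tau .
\]
For real $s$, Taylor's theorem gives
\[
|(\lambda s-\omega)p_n(s)-1|\le\ee^{-\tau_0\im\omega}+(|s|+|\omega|)\,\tau_0\,\frac{(\tau_0|s|)^n}{n!} .
\]
The claim follows from the spectral theorem and $(4\sqrt n\,\tau_0)^n/n!\le(\ee/5)^n$.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $Q=\Op(\alpha)$ have degree one. For a suitable polylogarithmic $n$, the operator $Y=p_n(h)Q$ satisfies $Y=\Op(\alpha)$ and $(\lambda h-\omega)Y=Q+\Op(\eps\alpha)$.
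\end{lemma}

\begin{proof}
Let $Q$ be $r$-local. Since it raises the level, the hole is within distance $2r$ of an excitation in every block of its range. For a fixed set $S$, the wave function of the hole in $QP_R\varphi$ is therefore a sum of at most $|S|\le L+1$ disjointly supported pieces, each supported in a ball of radius $2r$. Take $n\ge2r+(\log d)^4$ and apply Lemma~\ref{lem:poly} to each piece. We get
\[
\norm{((\lambda h-\omega)Y-Q)P_R}\le C\sqrt L\,\ee^{-c\sqrt n}\norm{QP_R},
\]
and the prefactor is negligible. The bound on $Y$ follows from $\norm{(\lambda h-\omega)^{-1}}\le1/\im\omega$.
\end{proof}

\section{Loss of memory}\label{sec:mix}

The following proposition is the central estimate of the paper.

\begin{proposition}\label{prop:mix}
Let $u,v$ be admissible with $\norm u,\norm v\le1+C\eps^{1/2}$, and let $X=\Op(\alpha)$ have degree zero. Let $r$ be a polylogarithmic integer such that $X$ is $r$-local and $u,v$ are supported in $\Lambda_r(0)$. Put $j=5r$ and
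\[
c(X)=\scalar\Psi{(M_v^*)^jXM_u^j\Psi},\qquad Z(X)=\sum_{n=0}^{j-1}(M_v^*)^nXM_u^n .
\]
Then $c(X)\prec\alpha$, $Z(X)=\Op(\alpha)$, and
\begin{equation}\label{hom}
Z(X)-M_v^*Z(X)M_u=X-c(X)+\Op(\eps\alpha).
\end{equation}
\end{proposition}

By Lemma~\ref{lem:basic}, $\norm{M_uP_R}\le1+C\eps^{1/2}$ for large polylogarithmic $R$. By \eqref{nest}, the powers $M_u^n$ and $M_v^n$ with $n\le j$ are then $\Op(1)$, uniformly in $n$. This gives the bounds on $c(X)$ and $Z(X)$. Since the left side of \eqref{hom} telescopes, it remains to prove
\begin{equation}\label{scalar}
(M_v^*)^jXM_u^j=c(X)+\Op(\eps\alpha).
\end{equation}

\subsection{Fresh paths}

Set $r_*=(2j+1)r$. For a block $(x,S)$, let $\mathcal I(x,S)$ be the set of coordinates in which some point of $S\cap\Lambda_{r_*}(x)$ differs from $x$. In the range of $P_{r_*}$ we have $|\mathcal I(x,S)|\le Kr_*$.

Consider a path $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\gamma_0=x$ and $n\le j$, whose steps are nonzero vectors in $\Lambda_r(0)$. Call it \emph{fresh} for $(x,S)$ if the sets of nonzero coordinates of its steps are disjoint from each other and from $\mathcal I(x,S)$. Its \emph{target} is the block $(\gamma_n,S\cup\{\gamma_0,\dots,\gamma_{n-1}\})$. The $\ell^1$ distance is additive along a fresh path, and we have the following two properties.
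\begin{enumerate}
\item[(F1)] If $s\in(S\cup\{x\})\cap\Lambda_{r_*}(x)$ and $i\le l\le n$, then $|s-\gamma_l|=|s-\gamma_i|+|\gamma_i-\gamma_l|$ and $|\gamma_i-\gamma_l|\ge l-i$.
\item[(F2)] In the target block, the $n$ excitations nearest to the hole are $\gamma_{n-1},\dots,\gamma_0$, in this order and without ties. All points of $S$ are farther from the hole than $\gamma_0$ is.
\end{enumerate}
For points of $S\cap\Lambda_{r_*}(x)$, (F2) follows from (F1). The other points of $S$ are at distance more than $r_*-jr>jr$ from $\gamma_n$. In particular, a fresh path never lands on an excitation, and it is determined by its length and its target, together with its source block.

Let $W_u^{(n)}$ be the part of $M_u^n$ that comes from fresh paths, and put $W_u=W_u^{(j)}$. These operators are local with polylogarithmic range.

\begin{lemma}\label{lem:fresh}
We have $M_u^j=W_u+\Op(\eps)$.
\end{lemma}

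\begin{proof}
The operator $M_uW_u^{(n)}-W_u^{(n+1)}$ is a sum over fresh paths of length $n$, followed by a step that uses one of at most $Kr_*+jr$ forbidden coordinates. By \eqref{coord}, the squared amplitudes leaving a block sum to $\prec K/d$. Given the target, there are at most $K$ choices for $\gamma_n$, and (F2) then determines the path and the source. By \eqref{mult}, the operator is $\Op(K/\sqrt d)$. Multiply it by $M_u^{j-1-n}$ and sum over $n<j$.
\end{proof}

\subsection{The hole returns to its starting point}

\begin{lemma}\label{lem:return}
Let $\gamma$ and $\gamma'$ be fresh paths of length $j$ for $(x,S)$ and $(x',S')$. If $X$ has a nonzero component from the target of $\gamma$ to the target of $\gamma'$, then $(x,S)=(x',S')$.
\end{lemma}

\begin{proof}
Write $y=\gamma_j$ and $\Gamma=\{\gamma_0,\dots,\gamma_{j-1}\}$, and define $y',\Gamma'$ likewise. Since $X$ is $r$-local of degree zero, $|y-y'|\le r$, $|S|=|S'|$, and the sets $S\cup\Gamma$ and $S'\cup\Gamma'$ agree outside $\Lambda_r(y)$. By (F1) and (F2), the points of $S\cup\{x\}$ and $S'\cup\{x'\}$ are at distance at least $j-r>r$ from $y$. Hence
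\begin{equation}\label{incl}
S\cup\{x\}\subset S'\cup\Gamma',\qquad S'\cup\{x'\}\subset S\cup\Gamma .
\end{equation}

We claim that if $s\in(S\cup\{x\})\cap\Gamma'$ and $s'\in(S'\cup\{x'\})\cap\Gamma$, then $s=s'$. We have $|s-x|\le|s-y'|+|y'-y|+|y-x|\le r_*$, and likewise $|s'-x'|\le r_*$. So (F1) applies to both paths and gives
\[
|s-y|=|s-s'|+|s'-y|,\qquad|s'-y'|=|s'-s|+|s-y'| .
\]
Adding these identities and using $|y-y'|\le r$, we find $|s-s'|\le r$. Thus $s'=\gamma_i$ with $i\le r$, by (F1).

Let $p=\gamma_{3r}$. Since $|p-y|\ge2r$, the point $p$ belongs to $S'\cup\Gamma'$. Moreover,
\[
|p-y'|\le|p-y|+r\le|s-y|-2r\le|s-y'|-r .
\]
By (F2), $p$ lies on $\gamma'$ and comes after $s$. It also comes after $s'$ on $\gamma$. Using (F1) once more,
\[
|s-p|=|s-s'|+|s'-p|,\qquad|s'-p|=|s'-s|+|s-p| .
\]
Hence $s=s'$, as claimed.

If $S\neq S'$, there are $s\in S\setminus S'$ and $s'\in S'\setminus S$. By \eqref{incl} and the claim they are equal, which is absurd. So $S=S'$. Then \eqref{incl} gives $x\in\Gamma'$ and $x'\in\Gamma$, and the claim gives $x=x'$.
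\end{proof}

\begin{proof}[Proof of \eqref{scalar}]
By Lemma~\ref{lem:fresh} we may replace the left side by $W_v^*XW_u$. By Lemma~\ref{lem:return} this operator maps each block to itself. At the end of a fresh path, no point of $S$ is within distance $r$ of the hole. Locality and translation invariance therefore show that $W_v^*XW_u$ acts on $\cH_{x,S}$ as $C_{\mathcal I}\otimes1$, with $\mathcal I=\mathcal I(x,S)$. Here $C_{\mathcal I}$ is the operator on $\fq$ obtained from the block $(0,\emptyset)$ by using only those fresh paths that avoid the coordinates in $\mathcal I$.

Distinct fresh paths from $(0,\emptyset)$ have distinct targets. By \eqref{coord}, the squared amplitudes of those that use a coordinate in $\mathcal I$ sum to $\prec K/d$. Hence $\norm{C_{\mathcal I}-C_\emptyset}\prec\alpha\sqrt{K/d}$. Finally, $C_\emptyset$ commutes with $\mathcal G$, so it is a scalar by Schur's lemma. Taking the expectation in $\Psi$ shows that $C_\emptyset-c(X)\prec\eps\alpha$.
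\end{proof}

\section{The outgoing solution}\label{sec:out}

We now assume $\lambda\to\lambda_*$ and mark by a star the quantities \eqref{sce} and \eqref{D} belonging to $\lambda_*$. Fix a compact interval $I\subset\mathcal E_{\lambda_*}$. For a small constant $c_0>0$, put
\[
\mathcal D=\{z:\operatorname{dist}(\re z,I)<c_0,\ -\eps^{1/2}<\im z<c_0\}.
\]

\subsection{The leading order}

Let $g(\omega)=\scalar{a\delta_0}{(\lambda a_0-\omega)^{-1}a\delta_0}$. Lemma~\ref{lem:finite} provides an analytic function $\omega=\omega(z)$ on $\mathcal D$ such that
\[
\omega=z+\kappa^2g(\omega),\qquad\im\omega\ge c,\qquad|1-\kappa^2g'(\omega)|\ge c,
\]
and $\omega-\omega_*\to0$ uniformly. Define
\[
u=\kappa(\lambda a_0-\omega)^{-1}a\delta_0,\qquad w=(\lambda a-\omega)^{-1}\delta_0,\qquad m=w(0).
\]
We denote by $\omega',u',w',m'$ the same objects at a second point $z'$. The resolvent identity gives
\begin{equation}\label{ids}
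\scalar{u'}u=1-\frac{z-\bar z'}{\omega-\bar\omega'},\qquad
\scalar{w'}w=\frac{m-\bar m'}{\omega-\bar\omega'},\qquad
\scalar{\bar u}u=\kappa^2\,\frac{\dd g}{\dd\omega}.
\end{equation}
In particular $\norm u\le1+C\eps^{1/2}$ on $\mathcal D$. By Lemma~\ref{lem:poly}, the norms of $u$ and $w$ outside $\Lambda_n(0)$ are at most $C\ee^{-c\sqrt n}$. So all moments $\sum_y|y|^l(|u(y)|^2+|w(y)|^2)$ are bounded uniformly in $d$.

From now on we replace $u$ by $\kappa p_n(a_0)a\delta_0$ with $n=\lceil(\log d)^4\rceil$, and keep the notation. This function is admissible and analytic in $z$. The moment bounds persist, and \eqref{ids} holds up to negligible errors. Lemma~\ref{lem:basic} now gives
\begin{equation}\label{lead}
(\lambda h-\omega)M_u=\kappa A+\Op(\eps),\quad
M_{\bar u}^*(\lambda h-\omega)=\kappa A^*+\Op(\eps),\quad
\kappa A^*M_u=\omega-z+\Op(\eps).
\end{equation}
The second relation is the adjoint of the first one for $\bar\omega$ and $\bar u$.

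\subsection{The Riccati equation to all orders}

\begin{proposition}\label{prop:ric}
For every $k\ge1$ there is an operator $T=T(z)$ of degree one, analytic in $z\in\mathcal D$ and invariant under lattice symmetries, such that
\[
T=-M_u+\Op(\eps),\qquad\mathcal R(T)=\Op(\eps^k).
\]
\end{proposition}

\begin{proof}
For $k=1$ take $T=-M_u$ and use \eqref{lead}. Suppose that $T$ has been found for some $k$, and let $Q=\mathcal R(T)$. If $Y=\Op(\eps^k)$ has degree one, then
\begin{align*}
\mathcal R(T+Y)&=Q+(\lambda h+B-z+\kappa A^*T)Y+\kappa A^*Y(T+Y)\\
&=Q+(\lambda h-\omega)Y-\kappa A^*YM_u+\Op(\eps^{k+1}).
\end{align*}
Apply Proposition~\ref{prop:mix} with $v=\bar u$ and $X=-M_{\bar u}^*Q$, and set
\[
Z=Z(X)+\frac{c(X)}{1-\scalar{\bar u}u}.
\]
The denominator is bounded away from zero by \eqref{ids}. So $Z=\Op(\eps^k)$, and by \eqref{hom} and Lemma~\ref{lem:basic},
\[
Z=M_{\bar u}^*(ZM_u-Q)+\Op(\eps^{k+1}).
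\]
By Lemma~\ref{lem:inv} there is a $Y=\Op(\eps^k)$ with $(\lambda h-\omega)Y=ZM_u-Q+\Op(\eps^{k+1})$. Multiplying on the left by $M_{\bar u}^*$ and using \eqref{lead}, we get $\kappa A^*Y=Z+\Op(\eps^{k+1})$. Hence $\mathcal R(T+Y)=\Op(\eps^{k+1})$. All ranges can be chosen independently of $z$, and every step preserves analyticity and lattice symmetry.
\end{proof}

\subsection{Crowded configurations}

Fix $T$ as in Proposition~\ref{prop:ric}, and let $r$ bound its range and the radius of the support of $u$. Let $R\ge r$ be polylogarithmic, and so large that the finitely many $\Op$ estimates used below hold on the range of $P_{R-r}$. Let $\cW$ be the operator of multiplication by
\[
\cW(x,S)=1+\sum_{s\in S}\ee^{-|x-s|/R}.
\]

\begin{lemma}\label{lem:lyap}
For fixed $p\ge1$ and every $\varphi=P_R\varphi$,
\[
\norm{\cW^pT\varphi}\le\Bigl(1-\frac1{16R}\Bigr)\norm{\cW^p\varphi}+CR^p\norm\varphi .
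\]
\end{lemma}

\begin{proof}
Consider a transition of $M_u$ from $(x,S)$ with step $y$. Call $s\in S$ exceptional if $y$ and $s-x$ have a nonzero coordinate in common. For all other $s$ we have $|x+y-s|\ge|x-s|+1$. So the value $\cW'$ of $\cW$ at the target satisfies
\[
\cW'\le2+\Bigl(1-\frac1{2R}\Bigr)\cW+\cW_{\rm ex}(y),\qquad
\cW_{\rm ex}(y)=\ee\sum_{s\text{ exceptional}}\ee^{-|x-s|/R}.
\]
By \eqref{coord},
\[
\sum_y|u(y)|^2\,\cW_{\rm ex}(y)\le\frac{Cr}d\sum_{s\in S}|x-s|\,\ee^{-|x-s|/R}\prec\frac{\cW}d .
\]
In the last step we used that the points with $|x-s|>R(\log d)^2$ contribute a negligible amount, since $|S|\le L$.

Let $M'$ consist of the transitions with $\cW_{\rm ex}(y)\le\cW/(4R)$. Markov's inequality and \eqref{mult} give $\norm{(M_u-M')P_R}\prec\sqrt{K/d}$. Hence $\norm{(T+M')P_R}\prec\eps$.

A nonzero component of $T+M'$ moves the hole by at most $r\le R$, adds one to the number of excitations in $\Lambda_r(x)$, and leaves the others in place. So it changes $\cW$ by a bounded factor. Decomposing $\cH$ according to the dyadic size of $\cW$, we obtain
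\begin{equation}\label{small}
\norm{\cW^p(T+M')\varphi}\prec\eps\norm{\cW^p\varphi}.
\end{equation}

For the transitions of $M'$ we have $\cW'\le(1-\frac1{4R})\cW+2$, and therefore
\[
(\cW')^p\le V:=\Bigl(1-\frac1{8R}\Bigr)\cW^p+(18R)^p .
\]
Write $[\varphi](x,S)$ for the norm of the component of $\varphi$ in $\cH_{x,S}$. Let $M^\circ$ be the operator $M_{|u|}$ for $\fq=\fe=\C$ and $\iota=1$. Then $[\cW^pM'\varphi]\le M^\circ V[\varphi]$ pointwise. The proof of the second claim of Lemma~\ref{lem:basic} applies to $M^\circ$ and gives $\norm{M^\circ P_R}\le1+C\eps^{1/2}$. Combining this with \eqref{small} and $\eps^{1/2}R\to0$ completes the proof.
\end{proof}

\subsection{Comparison with the resolvent}

Let $\psi=\psi(z)=(H-z)^{-1}\Psi$.

\begin{proposition}\label{prop:res}
Fix $k$. Let $T$ be given by Proposition~\ref{prop:ric} with a sufficiently large order $k'$, and let $b'$ be sufficiently large, both depending on $k$ and $b$. Let $R$ be polylogarithmic and sufficiently large. If $z=E+\ii\eta$ with $E\in I$ and $d^{-b}\le\eta=o(1)$, then there is a vector $\chi=P_R\chi$ such that
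\[
\norm\chi\le C\eta^{-1/2},\qquad\norm{\psi-\chi}+\norm{\chi-\chi_0-T\chi}\le d^{-k}.
\]
Here $\chi_0$ is the component of $\chi$ at level zero, and $\norm{\chi_0-w\otimes\Psi}\prec\eps$.
\end{proposition}

\begin{proof}
Put $G=\lambda h+B-z+\kappa A^*T$. At level zero, $G$ differs from $\lambda a-\omega$ by an operator of norm $\prec\eps$, by \eqref{lead}. So the equation $G\chi_0=\Psi$ has a solution at level zero, and $\norm{\chi_0-w\otimes\Psi}\prec\eps$. For $n\ge1$ define vectors at level $n$ by
\[
\chi_n=P_RT\chi_{n-1},\qquad\beta_n=(1-P_R)T\chi_{n-1},
\]
and put $\chi^{(n)}=\chi_0+\dots+\chi_n$. We only consider $n\le L/2$.

We first bound the losses $\beta_l$. We have $\norm{\cW^p\chi_l}\le\norm{\cW^pT\chi_{l-1}}$ and $\cW\chi_0=\chi_0$. Iterating Lemma~\ref{lem:lyap} and using Young's inequality for convolutions gives
\[
\sum_{l=1}^{n+1}\norm{\cW^pT\chi_{l-1}}^2\prec\norm{\chi^{(n)}}^2 .
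\]
A block at these levels that is outside the range of $P_R$ has more than $K/2$ excitations in $\Lambda_R(x)$, so $\cW\ge K/(2\ee)$ there. Taking $p=2k'+4$, we get
\begin{equation}\label{loss}
\Bigl(\sum_{l=1}^{n+1}\norm{\beta_l}^2\Bigr)^{1/2}\prec d^{-1/2}\eps^{k'}\norm{\chi^{(n)}} .
\end{equation}

Next we insert $\chi^{(n)}$ into the equation. From the definitions, $(G-\kappa A^*T)\chi_0+\kappa A^*\chi_1=\Psi-\kappa A^*\beta_1$, and for $l\ge1$,
\[
(\lambda h+B-z)\chi_l+\kappa A\chi_{l-1}+\kappa A^*\chi_{l+1}
=\mathcal R(T)\chi_{l-1}-G\beta_l-\kappa A^*\beta_{l+1}.
\]
The vectors $\beta_l$ lie in the range of $P_{R-r}$, where $G$ has norm $O(\sqrt d)$. Summing over the levels and using \eqref{loss}, we find
\begin{equation}\label{eqn}
(H-z)\chi^{(n)}=\Psi+\kappa A\chi_n-\kappa A^*T\chi_n+e_n,\qquad\norm{e_n}\prec\eps^{k'}\norm{\chi^{(n)}} .
\end{equation}

Take the inner product with $\chi^{(n)}$, and then the imaginary part. The term $A\chi_n$ is at level $n+1$ and drops out. By \eqref{lead},
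\[
\im\scalar{\chi_n}{\kappa A^*T\chi_n}=(\eta-\im\omega+o(1))\norm{\chi_n}^2\le0 .
\]
Hence $\eta\norm{\chi^{(n)}}^2\le\norm{\chi_0}+\norm{\chi^{(n)}}\norm{e_n}$. For $k'>4b$ this yields $\norm{\chi^{(n)}}^2\le C/\eta$ for all $n\le L/2$.

Consequently some $n\le L/2$ satisfies $\norm{\chi_n}^2\le C/(\eta L)$. Let $\chi=\chi^{(n)}$ for this $n$. By \eqref{eqn} and $\norm{(H-z)^{-1}}\le1/\eta$,
\[
\norm{\psi-\chi}\prec\eta^{-3/2}\bigl(L^{-1/2}+\eps^{k'}\bigr).
\]
The same bound holds for $\chi-\chi_0-T\chi=-T\chi_n-\sum_{l=1}^n\beta_l$. It is smaller than $d^{-k-1}$ if $k'$ and $b'$ are large.
\end{proof}

\section{The two-point function}\label{sec:two}

In this section $t$ and $\xi$ are as in Theorem~\ref{thm}, $\eta=1/t$, and $\Delta=\Delta(\xi)\le C\eta$. For $z=E+\ii\eta$ and $z'=E'+\ii\eta$ with $E,E'\in I$, let
\[
F(z,z',\xi)=\scalar{\psi(z')}{\ee^{\ii\xi\cdot\hat x}\psi(z)} .
\]

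\begin{proposition}\label{prop:two}
Uniformly in $E,E'\in I$,
\[
F(z,z',\xi)=\frac{m-\bar m'}{z-\bar z'+\ii\Delta\widetilde D}+O\biggl(\frac{\eps^{1/3}+\eta}{|z-\bar z'|}\biggr).
\]
Here $\widetilde D=\widetilde D(z,z',\xi)$ is bounded, and $\widetilde D=D_*(E)+o(1)$ whenever $E-E'\to0$. The first denominator has modulus at least $c|z-\bar z'|$.
\end{proposition}

\begin{proof}
Fix an integer $k\ge4b+1$, and let $T=T(z)$ and $T'=T(z')$ be as in Proposition~\ref{prop:res}.

\emph{Step 1. An equation for $F$.} In this step $z,z'\in\mathcal D$ and $\xi\in\R^d$ are arbitrary at first. Define
\[
\mathcal L(Z)=\bigl(\ee^{-\ii\xi\cdot\hat x}\,T'\,\ee^{\ii\xi\cdot\hat x}\bigr)^*ZT,\qquad
v(y)=\ee^{-\ii\xi\cdot y}u'(y),\qquad\theta=\scalar vu .
\]
Conjugation by $\ee^{\ii\xi\cdot\hat x}$ preserves locality and commutes with the projections $P_R$. The function $v$ is admissible. For $Z=\Op(\alpha)$ we therefore have $\mathcal L(Z)=M_v^*ZM_u+\Op(\eps\alpha)$.

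We construct an operator $Z=1+\Op(\eps)$ of degree zero and a scalar $\phi\prec\eps$ such that
\begin{equation}\label{BS}
Z-\mathcal L(Z)=\mu+\Op(\eps^k),\qquad\mu:=1-\theta+\phi .
\end{equation}
For order one, take $Z=1$ and $\phi=0$ and use Lemma~\ref{lem:basic}. If the error in \eqref{BS} is $X=\Op(\eps^l)$, replace $Z$ by $Z-Z(X)$ and $\phi$ by $\phi+c(X)$. By \eqref{hom} the new error is $\Op(\eps^{l+1})$.

This construction shows that $\phi(z,z',\xi)$ is analytic in $z$ and $\bar z'$. As a function of $\xi$ it is a trigonometric polynomial with frequencies in a ball of polylogarithmic radius. It is invariant under lattice symmetries, since $T,T',u,u'$ and $\Psi$ are.

Now let $z,z'$ be as in the proposition. Apply Proposition~\ref{prop:res} at $z$ and $z'$, with $R$ so large that the estimates on $Z$ hold in the range of $P_{R-r}$. In $\scalar{\chi'}{\ee^{\ii\xi\cdot\hat x}Z\chi}$ replace $\chi$ by $\chi_0+T\chi$ and $\chi'$ by $\chi_0'+T'\chi'$. The cross terms vanish because their levels differ. Hence
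\[
\scalar{\chi'}{\ee^{\ii\xi\cdot\hat x}(Z-\mathcal L(Z))\chi}-\scalar{\chi'_0}{\ee^{\ii\xi\cdot\hat x}Z\chi_0}\prec d^{-k}\eta^{-1/2}.
\]
Since $\eps^k/\eta\le\eps$, equation \eqref{BS} gives
\begin{equation}\label{muF}
\mu F-\scalar{w'}{\ee^{\ii\xi\cdot\hat x}w}\prec\eps .
\end{equation}

\emph{Step 2. The correction $\phi$ does not move the pole.} At $z'=z$ and $\xi=0$ we can compute $F$ directly:
\[
\eta F(z,z,0)=\im\scalar\Psi{\psi(z)},\qquad\scalar\Psi{\psi(z)}-m\prec\eps .
\]
Also $\im m=\norm w^2\im\omega\ge c$. So \eqref{muF} gives $\mu(z,z,0)-\eta/\im\omega\prec\eps\eta$. By \eqref{ids}, $1-\theta$ equals $\eta/\im\omega$ at this point, up to a negligible error. Therefore
\[
\phi(z,z,0)\prec\eps\eta .
\]
Cauchy's estimate on discs of radius $\eps^{1/2}/2$ in $\mathcal D$ gives $\phi(z,z',0)-\phi(z,z,0)\prec\eps^{1/2}|E-E'|$. Lemma~\ref{lem:trig} gives $\phi(z,z',\xi)-\phi(z,z',0)\prec\eps\Delta$. Altogether,
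\begin{equation}\label{phi}
\phi(z,z',\xi)\prec\eps^{1/2}|z-\bar z'| .
\end{equation}

\emph{Step 3. The random walk.} Let $\Delta_y$ be the average of $1-\cos(\xi\cdot y')$ over the orbit of $y$ under lattice symmetries. Then
\[
\scalar{u'}u-\theta=\sum_y\overline{u'(y)}\,u(y)\,\Delta_y .
\]
Write $y$ as a sum of $|y|$ unit vectors and use $1-\cos\sum_{i=1}^n\vartheta_i\le n\sum_{i=1}^n(1-\cos\vartheta_i)$. This gives $0\le\Delta_y\le|y|^2\Delta$.

If $y\in\{0,\pm1\}^d$ and $|y|=n$, then $1-\Delta_y$ is the average of $\prod_i\cos\xi_i$ over the sets of $n$ coordinates. For $b_i\in[0,2]$ we have $|1-\prod_i(1-b_i)-\sum_ib_i|\le\sum_{i<l}b_ib_l$. Hence $\Delta_y=n\Delta+O(n^2\Delta^2)$ for such $y$.

By Lemma~\ref{lem:finite} and the moment bounds, it follows that
\[
\scalar{u'}u-\theta=\Delta\zeta,\qquad\zeta=\sum_{n\ge1}n\,\overline{u_{*,n}(z')}\,u_{*,n}(z)+o(1),
\]
where $u_*=\kappa_*(\lambda_*J_1-\omega_*)^{-1}e_1$. (If $\Delta=0$, define $\zeta$ as the sum.) In the same way, $\scalar{w'}{\ee^{\ii\xi\cdot\hat x}w}=\scalar{w'}w+O(\Delta)$.

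Put $\widetilde D=-\ii(\omega-\bar\omega')\zeta$. It is bounded, and by \eqref{Dform} it equals $D_*(E)+o(1)$ when $E-E'\to0$. Multiply \eqref{muF} by $\omega-\bar\omega'$, and use \eqref{ids} and \eqref{phi}. We obtain
\[
\bigl(z-\bar z'+\ii\Delta\widetilde D+O(\eps^{1/3}|z-\bar z'|)\bigr)F=m-\bar m'+O(\eps^{1/3}+\eta).
\]
If $|E-E'|\ge C_1\eta$ with $C_1$ large, then $|z-\bar z'+\ii\Delta\widetilde D|\ge|z-\bar z'|/2$. Otherwise $\re\widetilde D\ge0$ for large $d$, and the imaginary part of $z-\bar z'+\ii\Delta\widetilde D$ is at least $2\eta$. In both cases the asserted lower bound holds, and dividing proves the proposition.
\end{proof}

\section{Diffusion: proofs of Theorem~\ref{thm} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $0\le f\le1$ be a smooth function supported in $I$. With $z=E+\ii/t$, put
\[
\Psi_t^f=\frac1{2\pi\ii}\int f(E)\,\ee^{-\ii tz}\,\psi(z)\,\dd E .
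\]
Let $\check f(\tau)=\frac1{2\pi}\int f(E)\ee^{\ii\tau E}\dd E$. For real $s$, the formula $(s-z)^{-1}=\ii\int_0^\infty\ee^{-\ii\tau(s-z)}\dd\tau$ gives
\[
\frac1{2\pi\ii}\int\frac{f(E)\,\ee^{-\ii tz}}{s-z}\,\dd E
=\ee^{-\ii ts}\int_{-t}^\infty\ee^{-\ii\tau s}\,\ee^{-\tau/t}\,\check f(\tau)\,\dd\tau
=\ee^{-\ii ts}f(s)+o(1),
\]
uniformly in $s$. Hence
\begin{equation}\label{filter}
\norm{\Psi_t^f-\ee^{-\ii tH}f(H)\Psi}\to0 .
\end{equation}
Next,
\[
\scalar{\Psi_t^f}{(\ee^{\ii\xi\cdot\hat x}-1)\Psi_t^f}
=\frac1{4\pi^2}\iint f(E)f(E')\,\ee^{-\ii t(z-\bar z')}\bigl(F(z,z',\xi)-F(z,z',0)\bigr)\,\dd E\,\dd E' .
\]
The error term in Proposition~\ref{prop:two} contributes $O((\eps^{1/3}+1/t)\log t)=o(1)$. In the main term substitute $E'=E-s/t$, so that $t(z-\bar z')=s+2\ii$. The integrand is then bounded by $C/(1+s^2)$. For fixed $E$ and $s$ we have $m-\bar m'\to2\pi\ii\varrho_*(E)$. By dominated convergence, the limit is
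\[
\frac{\ii}{2\pi}\int\dd E\,f(E)^2\varrho_*(E)\int\dd s\;\ee^{-\ii(s+2\ii)}
\biggl(\frac1{s+2\ii+\ii qD_*(E)}-\frac1{s+2\ii}\biggr).
\]
Closing the contour in the lower half-plane, we conclude that
\begin{equation}\label{limit}
\scalar{\Psi_t^f}{(\ee^{\ii\xi\cdot\hat x}-1)\Psi_t^f}\to\int f(E)^2\varrho_*(E)\bigl(\ee^{-qD_*(E)}-1\bigr)\dd E .
\end{equation}

It remains to remove $f$. The Poisson kernel is an approximate identity, so Proposition~\ref{prop:res} gives
\[
\scalar\Psi{f(H)\Psi}=\frac1\pi\int f(E)\im\scalar\Psi{\psi(z)}\,\dd E+o(1)\to\int f\varrho_* .
\]
Thus $\limsup\norm{(1-f(H))\Psi}^2\le1-\int f\varrho_*$. Since $\varrho_*$ is a probability density on $\mathcal E_{\lambda_*}$, we can make this arbitrarily small by the choice of $I$ and $f$. The theorem now follows from \eqref{filter}, \eqref{limit} and $\E\,\ee^{\ii\xi\cdot\x_t}=\scalar{\ee^{-\ii tH}\Psi}{\ee^{\ii\xi\cdot\hat x}\ee^{-\ii tH}\Psi}$.
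\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), fix $q\ge0$, and let the $\xi_i$ be independent centred Gaussians of variance $2q/t$. Averaging $\E\,\ee^{\ii\xi\cdot\x_t}$ over $\xi$ gives $\E\,\ee^{-q\norm{\x_t}_2^2/t}$. The random variable $t\Delta(\xi)$ has mean $q+o(1)$ and variance $O(1/d)$. Theorem~\ref{thm} holds along every sequence of vectors $\xi$, so the average converges to $\int\varrho\,\ee^{-qD}$. The continuity theorem for Laplace transforms gives (i).

For (ii), take $\xi=\sqrt{d/t}\,(\vartheta_1,\dots,\vartheta_k,0,\dots,0)$. Then $t\Delta(\xi)\to\norm\vartheta_2^2/2$, and L\'evy's continuity theorem applies.
\end{proof}

\section{Longer times}\label{sec:longer}

We indicate what the proof does not give. Each application of Proposition~\ref{prop:mix} gains a factor $\eps$ but enlarges the range of the operators, and the estimates need ranges much smaller than $d$. So the expansion is asymptotic, and it says nothing about $t\to\infty$ at fixed $d$. In that limit the hole would also meet crowded configurations, which we have discarded as rare.

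Our results concern convergence in distribution. By Fatou's lemma they imply
\[
\liminf_{d\to\infty}\frac{\E\norm{\x_t}_2^2}t\ge\int\varrho_{\lambda_*}D_{\lambda_*},
\]
and the right side equals $16/(3\pi)$ for $\lambda_*=0$. We do not prove a matching upper bound on the second moment. It would require control of the small weight at energies outside $I$, which includes the ferromagnetic bubbles discussed in \cite{CPS}.

\appendix

\section{The self-consistent equation}

\begin{lemma}\label{lem:sce}
Let $0\le\lambda\le1/2$ and $g_\lambda(\omega)=\int(\lambda s-\omega)^{-1}\nu_1(\dd s)$. Equation \eqref{sce} has a unique solution in the upper half-plane, and it extends analytically across $\mathcal E_\lambda$. On $\mathcal E_\lambda$ we have $\im\omega_\lambda>0$ and $\kappa^2g_\lambda'(\omega_\lambda)\ne1$, and $\varrho_\lambda$ is a probability density. Moreover, if $u=\kappa(\lambda J_1-\omega_\lambda(E))^{-1}e_1$, then
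\begin{equation}\label{Dform}
D_\lambda(E)=2\im\omega_\lambda(E)\sum_{n\ge1}n|u_n|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda=0$ we have $\omega_0(E)=(E+\ii\sqrt{4-E^2})/2$, $m_0=-1/\omega_0$ and $u=-e_1/\omega_0$, and all claims are immediate. Let $\lambda>0$.

The Stieltjes transforms $s_0,s_1$ of $\nu_0,\nu_1$ satisfy $s_0(\omega)=-1/(\omega+s_1(\omega))$. The function $s_0$ extends continuously to $\R$ with positive imaginary part. So $\nu_1$ has a continuous positive density.

We use the following result of Biane \cite{Bi}. Let $\nu$ be a probability measure on $\R$ with Stieltjes transform $g(\omega)=\int(s-\omega)^{-1}\nu(\dd s)$, and put
\[
y_0(x)=\inf\Bigl\{y>0:\kappa^2\int\frac{\nu(\dd s)}{(s-x)^2+y^2}\le1\Bigr\}.
\]
Then $\omega\mapsto\omega-\kappa^2g(\omega)$ is a homeomorphism from $\{x+\ii y:y\ge y_0(x)\}$ onto the closed upper half-plane. It is conformal in the interior and maps the graph of $y_0$ onto $\R$.

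Take for $\nu$ the image of $\nu_1$ under $s\mapsto\lambda s$. Its density is positive, so $y_0>0$ everywhere. Taking imaginary parts in \eqref{sce} shows that every solution lies above the graph of $y_0$. Hence $\omega_\lambda$ exists, is unique, and extends continuously to $\R$, where
\[
\im\omega_\lambda>0,\qquad\kappa^2\int\frac{\nu_1(\dd s)}{|\lambda s-\omega_\lambda|^2}=1 .
\]
If $\kappa^2g_\lambda'(\omega_\lambda)=1$, then $(\lambda s-\omega_\lambda)^{-2}$ would be positive for $\nu_1$-almost every $s$. This is impossible since $\omega_\lambda\notin\R$. The inverse function theorem now gives the analytic extension.

The function $m_\lambda$ maps the upper half-plane to itself, behaves like $-1/z$ as $z\to\ii\infty$, and is continuous up to $\R$. So it is the Stieltjes transform of the probability density $\varrho_\lambda$.

Finally, let $w=(\lambda J-\omega_\lambda)^{-1}e_0$. Then $w_0=m_\lambda$ and $w_n=-\lambda m_\lambda u_n/\kappa$ for $n\ge1$. Since $\norm u=1$ on the real axis, we get $\sum_nn|w_n|^2=\lambda^2\norm w^2\sum_nn|u_n|^2$. The $w_n$ are the coefficients of $f(s)=(\lambda s-\omega_\lambda)^{-1}$ in the orthonormal Hermite basis. Hence $\norm w^2=\int|f|^2\dd\nu_0$ and $\sum_nn|w_n|^2=\int|f'|^2\dd\nu_0=\lambda^2\int|f|^4\dd\nu_0$. This proves \eqref{Dform}.
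\end{proof}

Let $\mathcal J$ be the linear map that sends $e_n$ to the normalized indicator function of $\{y\in\{0,\pm1\}^d:|y|=n\}$ for $n\le d$, and to zero for $n>d$.

\begin{lemma}\label{lem:finite}
In the setting of Section~\ref{sec:out}, for large $d$ there is an analytic solution $\omega(z)$ of $\omega=z+\kappa^2g(\omega)$ in a fixed complex neighbourhood of $I$. There $\im\omega\ge c$ and $|1-\kappa^2g'(\omega)|\ge c$, and uniformly
\[
\omega\to\omega_*,\qquad m\to m_*,\qquad\norm{u-\mathcal Ju_*}\to0,
\]
where $u_*=\kappa_*(\lambda_*J_1-\omega_*)^{-1}e_1$.
\end{lemma}

\begin{proof}
Counting neighbours gives
\[
a\mathcal Je_n=\sqrt{(n+1)(1-n/d)}\;\mathcal Je_{n+1}+\sqrt{n(1-(n-1)/d)}\;\mathcal Je_{n-1}+r_n ,
\]
where $r_n$ is supported on points with a coordinate $\pm2$ and $\norm{r_n}^2=n/(2d)$. So $\norm{(a\mathcal J-\mathcal JJ)f}\to0$ for finitely supported $f$, and likewise for $a_0$ and $J_1$. Such vectors form a core for $J$ and for $J_1$, by Carleman's criterion. Since $a\delta_0=\mathcal Je_1$, it follows that
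\[
\norm{(\lambda a-\omega)^{-1}\delta_0-\mathcal J(\lambda_*J-\omega)^{-1}e_0}\to0,\qquad
\norm{(\lambda a_0-\omega)^{-1}a\delta_0-\mathcal J(\lambda_*J_1-\omega)^{-1}e_1}\to0 .
\]
By equicontinuity the convergence is locally uniform for $\im\omega>0$. In particular $g\to g_{\lambda_*}$ locally uniformly. By Lemma~\ref{lem:sce}, for $z$ near $I$ the limiting equation has the simple root $\omega_*(z)$ in the upper half-plane. Rouch\'e's theorem gives a unique nearby root $\omega(z)$, which is simple, depends analytically on $z$, and converges to $\omega_*(z)$. The remaining claims follow.
\end{proof}

\section{Symmetric trigonometric polynomials}

The proof of the next lemma combines the symmetrization argument of Minsky and Papert \cite{MP} with Markov's inequality, in the manner of Ehlich and Zeller \cite{EZ}.

\begin{lemma}\label{lem:trig}
Let $\phi$ be a trigonometric polynomial on $\R^d$ with frequencies in $\Lambda_r(0)$, invariant under lattice symmetries. Then, with an absolute constant $C$,
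\[
|\phi(\xi)-\phi(0)|\le Cr^4\norm\phi_\infty\,\Delta(\xi).
\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ is real and $\norm\phi_\infty\le1$. Then $\phi(\xi)=P(b)$, where $b_i=(1-\cos\xi_i)/2$ and $P$ is a symmetric polynomial of total degree at most $r$, bounded by one on $[0,1]^d$. Order the variables so that $b_1\ge\dots\ge b_d$. Let $b^{(k)}$ be obtained from $b$ by setting all coordinates $i\ge k$ to zero. We show that
\begin{equation}\label{dyadic}
|P(b^{(2k)})-P(b^{(k)})|\le Cr^4\,kb_k/d .
\end{equation}
Summing over $k=1,2,4,\ldots\le d$ then proves the lemma, since $\sum_kkb_k\le2\sum_ib_i=d\,\Delta(\xi)$.

We may assume $b_k>0$. The set $\{k,\dots,d\}$ contains $M\ge d/(4k)$ disjoint sets of the same size as $\{i\le d:k\le i<2k\}$. Starting from $b^{(k)}$, fill $n$ of these sets with the values $(sb_i/b_k)_{k\le i<2k,\,i\le d}$, where $s\in[0,1]$. Call the resulting value of $P$ by $Q(s,n)$. It is a polynomial of degree at most $r$ in $s$. A symmetric polynomial of degree at most $r$ on $\{0,1\}^M$ is a polynomial of degree at most $r$ in the sum of its variables, so the same is true in $n$.

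We claim that $|Q(s,1)-Q(s,0)|\le4r^2/M$. This is trivial if $M\le2r^2$. Otherwise let $Q_{\max}$ be the supremum of $|Q(s,\cdot)|$ on $[0,M]$. Markov's inequality bounds the derivative by $2r^2Q_{\max}/M$. As $|Q|\le1$ at the integers, we get $Q_{\max}\le1+r^2Q_{\max}/M$. So $Q_{\max}\le2$, and the claim follows.

The polynomial $Q(s,1)-Q(s,0)$ vanishes at $s=0$. Markov's inequality in $s$ therefore bounds it by $8r^4s/M$. Taking $s=b_k$ gives \eqref{dyadic}.
\end{proof}

\end{document}
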